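# A short proof of the sub-Riemannian Selberg trace formula for SL(2,ℝ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of Baudoin's heat trace formula for the sub-Laplacian on twisted compact quotients of $\mathrm{SL}(2,\mathbb R)$, and deduce his determinant formula. The integral of the heat kernel along a horocycle is a Gaussian times a theta function. This one fact gives the hyperbolic terms by a linear change of variable, and the identity term by the mean value property of holomorphic functions. No explicit heat kernel, Plancherel formula or earlier trace formula is assumed.

## 1. The theorems

Write each $g\in G=\mathrm{SL}(2,\mathbb R)$ as $g=n_xa_yk_\theta$, where
$$
n_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
a_y=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad
k_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}\in K=\mathrm{SO}(2).
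$$
Then $g\cdot i=z=x+iy$ lies in the upper half-plane $\mathbb H$. We use the area $dA=y^{-2}dx\,dy$ and the Haar measure $dg=dA\,d\theta$. The sub-Laplacian is the left-invariant operator
$$
\mathcal L=X^2+Y^2,\qquad
X=\tfrac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
Y=\tfrac12\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
Conjugation by $K$ rotates the pair $(X,Y)$, so $\mathcal L$ commutes with right translations by $K$.

Let $\Gamma<G$ be discrete, cocompact and torsion-free. This is equivalent to the hypotheses of [1]. Let $M=\Gamma\backslash\mathbb H$ have area $V$. Given a character $\chi:\Gamma\to\mathbb R/2\pi\mathbb Z$, let $P$ be the compact quotient of $G$ by the action $g\mapsto\gamma gk_{\chi(\gamma)}$. The operator $\mathcal L$ descends to an operator $\mathcal L_P$ on $P$. Let $0=\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $-\mathcal L_P$.

Throughout, $[\gamma]$ runs over the primitive hyperbolic conjugacy classes of $\Gamma$, with $[\gamma]$ and $[\gamma^{-1}]$ counted separately. Let $\ell_\gamma$ be the translation length of $\gamma$. Let $\kappa_\gamma$ be $0$ or $\pi$ according as $\operatorname{tr}\gamma$ is positive or negative, and put $\phi_\gamma=\chi(\gamma)+\kappa_\gamma$. These quantities depend only on $[\gamma]$. Define
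$$
Q_t(s)=\frac{e^{-t/4-s^2/(4t)}}{\sqrt{4\pi t}},\qquad
\Theta_t(\theta)=\sum_{m\in\mathbb Z}e^{-m^2t/4}e^{-im\theta},
$$
$$
J_t(\beta)=\frac{\pi e^{-t/4}}{4t^2}\sum_{b\in\beta+2\pi\mathbb Z}\frac{e^{-b^2/t}}{\cosh^2(\pi b/t)}.
$$
Finally, let $U_\beta u(g)=u(gk_{-\beta})$ for $u\in L^2(P)$.

**Theorem 1.** *For all $t>0$ and $\beta\in\mathbb R$,*
$$
\operatorname{Tr}\bigl(U_\beta e^{t\mathcal L_P}\bigr)
=VJ_t(\beta)+\sum_{[\gamma]}\sum_{r\ge1}
\frac{\ell_\gamma\,Q_t(r\ell_\gamma)}{2\sinh(r\ell_\gamma/2)}\,\Theta_t(r\phi_\gamma+\beta),
$$
*and the series converges absolutely.*

For $\beta=0$ the left side is $\sum_je^{-t\lambda_j}$, and this is exactly Baudoin's trace formula [1, Theorem 2.6]. The parameter $\beta$ costs no extra work. Averaging over it gives the classical heat trace formula for $M$, which the determinant formula needs.

Let $0=\mu_0<\mu_1\le\cdots$ be the eigenvalues of the Laplacian $\Delta_M$. Let $\zeta_P(s)=\sum_{j\ge1}\lambda_j^{-s}$ and $\zeta_M(s)=\sum_{j\ge1}\mu_j^{-s}$. Put
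$$
q_{\gamma,m,n}=\exp\Bigl(-\bigl(n+\tfrac12+\tfrac12\sqrt{m^2+1}\bigr)\ell_\gamma\Bigr),\qquad
\mathcal R=\prod_{[\gamma]}\prod_{m\ge1}\prod_{n\ge0}
\frac{|1-e^{im\phi_\gamma}q_{\gamma,m,n}|^2}{(1-q_{\gamma,m,n})^2}.
$$

**Theorem 2** ([1, Theorems 3.2 and 3.8]). *The eigenvalue $\lambda_0$ is simple and $\mathcal R$ converges absolutely. The function $\zeta_P$ continues meromorphically to a half-plane containing $0$. It is regular at $0$, with $\zeta_P(0)=\pi V/128-1$, and*
$$
e^{-\zeta_P'(0)}=(4\pi)^2\,e^{C_{\rm id}V}\,e^{4\pi\zeta_M(-1/2)}
\prod_{j\ge1}\bigl(1-e^{-4\pi\sqrt{\mu_j}}\bigr)^2\cdot\mathcal R .
$$
*Here $C_{\rm id}$ is the universal constant of [1], defined in §6 below.*

The product over $j$ is the squared Fredholm determinant $\det_F(I-e^{-4\pi\sqrt{\Delta_M'}})^2$ of [1].

### Previous work and what is new

The only earlier proof I know is Baudoin's [1]. It splits $L^2(P)$ into Fourier modes and identifies each mode with a space of automorphic forms with a multiplier. It then relies on two substantial results:

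* the Selberg trace formula for Maass Laplacians of every integer weight, in the form given by Ikeda and Matsumoto [9] (see also Hejhal [6]);
* Bonnefont's explicit subelliptic heat kernel [2], which comes from an analytic continuation of the heat kernel of hyperbolic 3-space.

His determinant formula also uses the classical trace formula [12] and a counting bound for closed geodesics.

What is new here is the proof, which needs none of these four inputs. Both terms of the trace formula are read off from one horocycle integral (Lemma 2), and the heat kernel is never computed at a point outside $K$. The main simplification concerns the identity term. In a suitable complex coordinate, horocycles become straight lines, and the required inversion reduces to the mean value property (Lemma 3).

Several ideas are borrowed. Testing an invariant kernel on powers of $y$, and unfolding over conjugacy classes, go back to Selberg [13]. The formula in Lemma 3 is a case of Cormack's inversion of the Radon transform [3]. Equivalent inversion formulas on $\mathrm{SL}(2,\mathbb R)$ appear in [6, 10], but I have not seen the mean value proof elsewhere. The value obtained in Lemma 4 is Bonnefont's. Section 6 follows Baudoin's splitting of the heat trace, with positivity in place of his convergence estimates.

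## 2. General facts

We use three standard facts. The first two hold for any sub-Laplacian on a connected unimodular Lie group or on a compact manifold, respectively.

**(A)** ([8], [4]; see also [11, Theorem 2.3].) One has $e^{t\mathcal L}u(g)=\int_Gu(gh)p_t(h)\,dh$. The $p_t$ are probability densities, smooth in $(t,h)$. They satisfy $\partial_tp_t=\mathcal Lp_t$ and tend weakly to the point mass at $I$ as $t\to0$. Locally uniformly in $t>0$, the function $p_t$ and each of its left-invariant derivatives is $O(e^{-c|h|^2})$ for some $c>0$. Here $|h|$ is the sub-Riemannian distance from $I$.

**(B)** ([7].) The space $L^2(P)$ has an orthonormal basis of smooth eigenfunctions $u_j$, with $\mathcal L_Pu_j=-\lambda_ju_j$.

**(C)** (See [12].) Every element of $\Gamma\setminus\{I\}$ is conjugate to $\gamma^r$ for a unique primitive hyperbolic class $[\gamma]$ and a unique $r\ge1$. The centralizer of $\gamma^r$ is $\langle\gamma\rangle$. Also $\ell_0:=\inf\ell_\gamma>0$.

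The Hilbert–Schmidt norm satisfies $\|h\|^2=2\cosh d_{\mathbb H}(i,h\cdot i)\le2\cosh|h|$. So $p_t$ and its derivatives are *rapidly decreasing*, that is, $O(\|h\|^{-N})$ for every $N$. The set $\{\|h\|\le R\}$ has measure $O(R^2)$ and contains $O(R^2)$ elements of $\Gamma$. Since $\mathcal L$ commutes with conjugation by $K$,
$$
p_t(k^{-1}hk)=p_t(h)\qquad(k\in K). \tag{1}
$$

**Lemma 1.** *If $u$ is smooth and bounded on $G$ and $\mathcal Lu=\lambda u$, then $\int_G u(gh)p_t(h)\,dh=e^{\lambda t}u(g)$.*

*Proof.* By left invariance we may take $g=I$. Integration by parts gives
$$
\frac d{dt}\int up_t=\int u\,\mathcal Lp_t=\lambda\int up_t,
$$
and $\int up_t\to u(I)$ as $t\to0$.

To justify the integration by parts, multiply $p_t$ by $\omega(\|h\|/n)$, where $\omega\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. Left-invariant vector fields have coefficients linear in the entries of $h$, so the derivatives of these cutoffs are bounded uniformly in $n$. Now let $n\to\infty$ and use dominated convergence. ∎

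## 3. The horocycle integral

In our coordinates,
$$
\mathcal L=y^2(\partial_x^2+\partial_y^2)+y\,\partial_x\partial_\theta+\tfrac14\partial_\theta^2. \tag{2}
$$
To check this, put $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $Z=E-Y$. Since $[E,Z]=-X$, we have $\mathcal L=X^2-X+E^2-2EZ+Z^2$. Here $Z=-\frac12\partial_\theta$, and along $\theta=0$ we have $X=y\partial_y$ and $E=y\partial_x$. This gives (2) at $\theta=0$, and right $K$-invariance gives it everywhere.

**Lemma 2.** *For all $y>0$ and $\theta\in\mathbb R$,*
$$
\int_{\mathbb R}p_t(n_xa_yk_\theta)\,dx=\frac{\sqrt y}{2\pi}\,Q_t(\log y)\,\Theta_t(\theta).
$$

*Proof.* Put $y=e^s$ and write the left side as $e^sW(s,\theta)$. The function $W$ is continuous by rapid decrease. It is integrable because $dg=e^{-s}dx\,ds\,d\theta$.

For $\xi\in\mathbb R$ and $m\in\mathbb Z$, (2) shows that $y^{i\xi}e^{im\theta}$ is a bounded eigenfunction of $\mathcal L$ with eigenvalue $-\xi^2-i\xi-m^2/4$. By Lemma 1,
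$$
\iint W(s,\theta)\,e^{i\xi s+im\theta}\,ds\,d\theta=e^{-t\xi^2-it\xi}\,e^{-m^2t/4}.
$$
Fourier inversion gives
$$
W(s,\theta)=\frac{e^{-(s+t)^2/(4t)}}{\sqrt{4\pi t}}\cdot\frac{\Theta_t(\theta)}{2\pi}
=e^{-s/2}Q_t(s)\frac{\Theta_t(\theta)}{2\pi}. \qquad ∎
$$

In particular $\Theta_t\ge0$.

## 4. The heat kernel on $K$

Regard $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ as a real-linear map of $\mathbb R^2=\mathbb C$. It has the form $\xi\mapsto w\xi+w'\bar\xi$, where
$$
w=w(g)=\tfrac12\bigl(a+d+i(c-b)\bigr),\qquad |w|^2-|w'|^2=\det g=1 .
$$
The matrix $k_\theta$ acts as multiplication by $e^{i\theta}$. So multiplying $g$ by $k_\theta$ on either side multiplies $w$ by $e^{i\theta}$, while conjugating by $k_\theta$ fixes $w$ and rotates $w'$ through $2\theta$. By (1), therefore,
$$
p_t(g)=f(w(g))
$$
for a function $f$ on $\{|w|\ge1\}$.

Introduce coordinates $(\eta,v)\in\mathbb R^2$ on $\mathbb H$ by $y=e^{2\eta}$ and $x=-2e^\eta v$. Then
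$$
w(n_xa_y)=\frac{z+i}{2i\sqrt y}=\cosh\eta+iv,\qquad dA=4e^{-\eta}\,d\eta\,dv. \tag{3}
$$
Thus Lemma 2 gives the integrals of $f$ along straight lines:
$$
\int_{\mathbb R}f\bigl(e^{i\theta}(\cosh\eta+iv)\bigr)\,dv=\frac1{4\pi}\,Q_t(2\eta)\,\Theta_t(\theta). \tag{4}
$$
The next lemma recovers $f$ on the unit circle from these integrals.

**Lemma 3.** *Let $m\in\mathbb Z$. Let $\psi$ be continuous on $[1,\infty)$ and $C^1$ on $(1,\infty)$, with $|\psi(s)|+|\psi'(s)|\le C_Ns^{-N}$ for every $N$. For $c>1$ put*
$$
F(c)=\int_{\mathbb R}w^m\psi(|w|^2)\,dv,\qquad w=c+iv .
$$
*Then*
$$
\int_{\mathbb R}e^{m\eta}F'(\cosh\eta)\,d\eta=-2\pi\psi(1).
$$

*Proof.* A $v$-derivative integrates to zero. So, when differentiating under the integral, we may replace $\partial_c$ by $\partial_c+i\partial_v=2\partial_{\bar w}$. This gives
$$
F'(c)=2\int_{\mathbb R}w^{m+1}\psi'(|w|^2)\,dv .
$$
By (3),
$$
\int_{\mathbb R}e^{m\eta}F'(\cosh\eta)\,d\eta
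=\frac12\int_{\mathbb H}\Bigl(\frac{z+i}{2i}\Bigr)^{m+1}\psi'(s)\,dA,
\qquad s=\frac{|z+i|^2}{4y}.
$$
In the disc coordinate $\tau=(z-i)/(z+i)=|\tau|e^{i\alpha}$ we have
$$
\frac{z+i}{2i}=\frac1{1-\tau},\qquad s=\frac1{1-|\tau|^2},\qquad dA=2\,ds\,d\alpha .
$$
Since $1/(2s)\le|1-\tau|\le2$, the integral converges absolutely. By the mean value property it equals
$$
\int_1^\infty\psi'(s)\int_0^{2\pi}\frac{d\alpha}{(1-\tau)^{m+1}}\,ds
=2\pi\int_1^\infty\psi'(s)\,ds=-2\pi\psi(1). \qquad ∎
$$

**Lemma 4.** $2\pi\,p_t(k_\beta)=J_t(\beta)$.

*Proof.* Both sides are continuous and $2\pi$-periodic, so it suffices to compare Fourier coefficients. Fix $m\in\mathbb Z$. The $m$-th angular component of $f$ has the form
$$
\frac1{2\pi}\int_0^{2\pi}f(e^{i\theta}w)e^{-im\theta}\,d\theta=w^m\psi(|w|^2).
$$
The $m$-th Fourier coefficient of $2\pi p_t(k_\beta)$ is then $2\pi\psi(1)$.

We check that $\psi$ satisfies the hypotheses of Lemma 3. The function
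$$
\psi(\cosh^2\eta)=\frac1{2\pi\cosh^m\eta}\int_0^{2\pi}p_t\bigl(k_\theta e^{2\eta X}\bigr)e^{-im\theta}\,d\theta
$$
is smooth and even in $\eta$. By (A), it and its derivative decay faster than any exponential. The derivative equals $\psi'(\cosh^2\eta)\sinh2\eta$ and is $O(\eta)$ at $0$, so $\psi'$ is also bounded near $1$.

By (4), $F(\cosh\eta)=\frac1{4\pi}e^{-m^2t/4}Q_t(2\eta)$. Hence $F'(\cosh\eta)=-\frac{2\eta}{t\sinh\eta}F(\cosh\eta)$, and Lemma 3 gives
$$
2\pi\psi(1)=\frac{e^{-t/4}}{4(\pi t)^{3/2}}\int_{\mathbb R}\frac{\eta}{\sinh\eta}\,e^{-(\eta-mt/2)^2/t}\,d\eta. \tag{5}
$$

Now consider $J_t$. Differentiating the classical integral $\int_{\mathbb R}\frac{\sin\xi\eta}{\sinh\eta}\,d\eta=\pi\tanh\frac{\pi\xi}2$ [5, 3.981.1] at $\xi=2b/t$ gives
$$
\frac1{\cosh^2(\pi b/t)}=\frac2{\pi^2}\int_{\mathbb R}\frac\eta{\sinh\eta}\,e^{2ib\eta/t}\,d\eta .
$$
So the $m$-th Fourier coefficient of $J_t$ is
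$$
\frac{e^{-t/4}}{8t^2}\int_{\mathbb R}\frac{e^{-b^2/t-imb}}{\cosh^2(\pi b/t)}\,db
=\frac{e^{-t/4}}{4\pi^2t^2}\int_{\mathbb R}\frac\eta{\sinh\eta}\int_{\mathbb R}e^{-b^2/t+ib(2\eta/t-m)}\,db\,d\eta .
$$
The inner integral is $\sqrt{\pi t}\,e^{-(\eta-mt/2)^2/t}$, so this coefficient equals (5). ∎

## 5. Proof of Theorem 1

By rapid decrease, the series
$$
\mathsf K(g,h)=\sum_{\delta\in\Gamma}p_t\bigl(g^{-1}\delta hk_{\chi(\delta)}\bigr)
$$
converges locally uniformly. By (1) it defines a continuous function on $P\times P$. Lemma 1 gives
$$
\int_P\mathsf K(g,h)u_j(h)\,dh=\int_Gp_t(g^{-1}h)u_j(h)\,dh=e^{-t\lambda_j}u_j(g).
$$
So $\mathsf K$ is the kernel of the positive operator $e^{t\mathcal L_P}$. Put
$$
\Phi_\delta(z)=p_t\bigl(g^{-1}\delta g\,k_{\chi(\delta)+\beta}\bigr),
$$
which by (1) depends only on $z=g\cdot i$. If $\mathcal F\subset\mathbb H$ is a fundamental domain for $\Gamma$, Mercer's theorem gives
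$$
\operatorname{Tr}\bigl(U_\beta e^{t\mathcal L_P}\bigr)=\int_P\mathsf K(g,gk_\beta)\,dg
=2\pi\sum_{\delta\in\Gamma}\int_{\mathcal F}\Phi_\delta\,dA<\infty .
$$
All terms are nonnegative, so we may regroup them freely.

By Lemma 4, the term $\delta=I$ equals $VJ_t(\beta)$.

Next fix $[\gamma]$ and $r\ge1$, and write $\ell=\ell_\gamma$ and $L=r\ell$. We have $\Phi_{\sigma^{-1}\delta\sigma}(z)=\Phi_\delta(\sigma z)$ for $\sigma\in\Gamma$. So by (C), the conjugacy class of $\gamma^r$ contributes
$$
2\pi\int_{\langle\gamma\rangle\backslash\mathbb H}\Phi_{\gamma^r}\,dA .
$$
After a conjugation in $G$ we may assume $\gamma=a_{e^\ell}k_{\kappa_\gamma}$, where $k_{\kappa_\gamma}=\pm I$ is central. The strip $1\le y<e^\ell$ is then a fundamental domain for $\langle\gamma\rangle$. Since
$$
(n_xa_y)^{-1}a_{e^L}(n_xa_y)=n_{x'}a_{e^L},\qquad x'=(e^L-1)x/y,
$$
the contribution is
$$
\frac{2\pi}{e^L-1}\int_1^{e^\ell}\frac{dy}y\int_{\mathbb R}p_t\bigl(n_{x'}a_{e^L}k_{r\phi_\gamma+\beta}\bigr)\,dx'
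=\frac{\ell\,Q_t(L)}{2\sinh(L/2)}\,\Theta_t(r\phi_\gamma+\beta),
$$
by Lemma 2. Summing over $[\gamma]$ and $r$ proves the theorem. ∎

## 6. Proof of Theorem 2

**The surface.** The average of $U_\beta$ over $\beta$ is the projection onto functions on $M$. On these, $-\mathcal L_P=\Delta_M$ by (2). Averaging Theorem 1 therefore gives
$$
T_M(t):=\sum_{j\ge0}e^{-t\mu_j}=V\bar J_t+H(t),\qquad
H(t)=\sum_{[\gamma],r}\frac{\ell_\gamma Q_t(r\ell_\gamma)}{2\sinh(r\ell_\gamma/2)}. \tag{6}
$$
Here $\bar J_t$ is the mean of $J_t$. The substitution $b=t\lambda$ and an integration by parts give
$$
\bar J_t=\frac1{8t}\int_{\mathbb R}\frac{e^{-t(\lambda^2+1/4)}}{\cosh^2\pi\lambda}\,d\lambda
=\frac1{4\pi}\int_{\mathbb R}e^{-t(\lambda^2+1/4)}\lambda\tanh(\pi\lambda)\,d\lambda .
$$

Put $T(t)=\sum_je^{-t\lambda_j}$ and $\vartheta(t)=\Theta_t(0)$. Theorem 1 and (6) yield
$$
T-1=(\vartheta-1)+\vartheta\,(T_M-1)+V\bigl(J_t(0)-\vartheta\bar J_t\bigr)-B, \tag{7}
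$$
where
$$
B(t)=2\sum_{[\gamma],r}\sum_{m\ge1}(1-\cos mr\phi_\gamma)\,e^{-m^2t/4}\,
\frac{\ell_\gamma Q_t(r\ell_\gamma)}{2\sinh(r\ell_\gamma/2)} .
$$
Note that $0\le B\le2(\vartheta-1)H$ and $H\le T_M$.

**Regularization.** Call a continuous function $h$ on $(0,\infty)$ *admissible* if it decays exponentially at $\infty$ and, as $t\to0$, is a finite linear combination of real powers of $t$ plus $O(t^{1/2})$. For such $h$, splitting the integral at $t=1$ shows that
$$
\zeta_h(s)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}h(t)\,dt
$$
continues meromorphically to $\operatorname{Re}s>-\frac12$. It is regular at $0$, and $\zeta_h(0)$ is the coefficient of $t^0$ in $h$. The functional $D(h)=-\zeta_h'(0)$ is linear. If $h=O(t^{1/2})$ at $0$, then $D(h)=-\int_0^\infty h\,dt/t$.

All four terms on the right of (7) are admissible. At $\infty$, the functions $\vartheta-1$, $T_M-1$, $J_t(0)$, $\bar J_t$ and $B$ decay exponentially. In particular $T\to1$, so $\lambda_0$ is simple.

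For the behaviour at $0$, note that when $t\le1$ and $L\ge\ell_0$,
$$
Q_t(L)\le e^{1/4}t^{-1/2}e^{-\ell_0^2(1/t-1)/4}\,Q_1(L).
$$
Since $H(1)<\infty$, both $H$ and $B$ are $O(e^{-c/t})$ for some $c>0$. The function $t\bar J_t$ is smooth up to $t=0$. So $\bar J_t$ and $T_M$ both have the form $c_{-1}t^{-1}+c_0+O(t)$, which also shows that $\zeta_M$ is regular at $-\frac12$. Finally,
$$
J_t(0)=\frac{\pi e^{-t/4}}{4t^2}+O(e^{-c/t}),\qquad
\vartheta(t)=\sqrt{\frac{4\pi}t}\sum_{k\in\mathbb Z}e^{-4\pi^2k^2/t}, \tag{8}
$$
the second formula by Poisson summation.

Hence $\zeta_P=\zeta_{T-1}$ has the stated continuation. As $T=VJ_t(0)+O(e^{-c/t})$, we get $\zeta_P(0)=\pi V/128-1$.

It remains to apply $D$ to the four terms of (7). We use the standard integral
$$
\int_0^\infty\frac{e^{-a^2t-b^2/(4t)}}{\sqrt{4\pi t}}\,\frac{dt}t=\frac{e^{-ab}}b\qquad(a,b>0). \tag{9}
$$
Each interchange of sum and integral below involves terms of one sign.

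**First term.** We have $\zeta_{\vartheta-1}(s)=2\cdot4^s\zeta_{\rm R}(2s)$, where $\zeta_{\rm R}$ is Riemann's zeta function. From $\zeta_{\rm R}(0)=-\frac12$ and $\zeta_{\rm R}'(0)=-\frac12\log2\pi$ we get
$$
D(\vartheta-1)=2\log4\pi .
$$

**Second term.** Expand $\vartheta$ by (8). The part of $\vartheta\,(T_M-1)$ with $k=0$ has zeta function
$$
2\sqrt\pi\,\frac{\Gamma(s-\frac12)}{\Gamma(s)}\,\zeta_M(s-\tfrac12)=-4\pi\zeta_M(-\tfrac12)\,s+O(s^2).
$$
For the remaining part, use (9) with $a=\sqrt{\mu_j}$ and $b=4\pi|k|$. Together these give
$$
\begin{aligned}
D\bigl(\vartheta\,(T_M-1)\bigr)
&=4\pi\zeta_M(-\tfrac12)-2\sum_{j,k\ge1}\frac{e^{-4\pi k\sqrt{\mu_j}}}k\\
&=4\pi\zeta_M(-\tfrac12)+2\sum_{j\ge1}\log\bigl(1-e^{-4\pi\sqrt{\mu_j}}\bigr).
\end{aligned}
$$

**Third term.** This contributes $C_{\rm id}V$, where
$$
C_{\rm id}:=D\bigl(J_t(0)-\vartheta(t)\bar J_t\bigr).
$$
This is the definition of $C_{\rm id}$ in [1]. It involves neither $\Gamma$ nor $\chi$.

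**Fourth term.** By (9) and the expansion $1/(2\sinh(L/2))=\sum_{n\ge0}e^{-(n+1/2)L}$,
$$
\int_0^\infty e^{-m^2t/4}\,\frac{\ell_\gamma Q_t(r\ell_\gamma)}{2\sinh(r\ell_\gamma/2)}\,\frac{dt}t
=\frac1r\sum_{n\ge0}q_{\gamma,m,n}^{\,r}.
$$
Summed over $[\gamma]$, $r\ge1$ and $m\ge1$, the left side is $\frac12\int_0^\infty(\vartheta-1)H\,dt/t$, which is finite by the bounds above. Hence $\sum q_{\gamma,m,n}<\infty$. So the numerator and denominator of $\mathcal R$ each converge absolutely, uniformly in $\chi$. Moreover,
$$
D(-B)=2\sum_{[\gamma],m,n}\ \sum_{r\ge1}\frac{1-\cos mr\phi_\gamma}r\,q_{\gamma,m,n}^{\,r}=\log\mathcal R .
$$

Adding the four contributions and exponentiating proves Theorem 2. ∎

## References

1. F. Baudoin, *Sub-Riemannian Selberg trace formulae for compact quotients of SL(2,ℝ) and determinants of sub-Laplacians*, arXiv:2606.11813 (2026).
2. M. Bonnefont, *The subelliptic heat kernels on SL(2,ℝ) and on its universal covering: integral representations and some functional inequalities*, Potential Anal. 36 (2012), 275–300.
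3. A. M. Cormack, *Representation of a function by its line integrals, with some radiological applications*, J. Appl. Phys. 34 (1963), 2722–2727.
4. A. F. M. ter Elst and D. W. Robinson, *Weighted subcoercive operators on Lie groups*, J. Funct. Anal. 157 (1998), 88–163.
5. I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, 7th ed., Academic Press, 2007.
6. D. A. Hejhal, *The Selberg Trace Formula for PSL(2,ℝ)*, Vols. I–II, Lecture Notes in Math. 548 and 1001, Springer, 1976 and 1983.
7. L. Hörmander, *Hypoelliptic second order differential equations*, Acta Math. 119 (1967), 147–171.
8. G. A. Hunt, *Semi-groups of measures on Lie groups*, Trans. Amer. Math. Soc. 81 (1956), 264–293.
9. N. Ikeda and H. Matsumoto, *Brownian motion on the hyperbolic plane and Selberg trace formula*, J. Funct. Anal. 163 (1999), 63–110.
10. T. H. Koornwinder, *The representation theory of SL(2,ℝ), a non-infinitesimal approach*, Enseign. Math. 28 (1982), 53–90.
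11. A. Martini, *Spectral theory for commutative algebras of differential operators on Lie groups*, J. Funct. Anal. 260 (2011), 2767–2814; arXiv:1007.5248.
12. H. P. McKean, *Selberg's trace formula as applied to a compact Riemann surface*, Comm. Pure Appl. Math. 25 (1972), 225–246; correction, 27 (1974), 134.
13. A. Selberg, *Harmonic analysis and discontinuous groups in weakly symmetric Riemannian spaces with applications to Dirichlet series*, J. Indian Math. Soc. 20 (1956), 47–87.
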